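\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{hypothesis}{Hypothesis}

\newcommand{\spaceS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Commuting involutions, classical groups\\ and linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Camina, Gill and Zalesski showed that projective space is the only finite linear space on which an almost simple classical group of dimension at least $25$ can act line-transitively, with smaller bounds for individual families. We give a short proof of their theorem in full, and lower one of the bounds from $21$ to $13$.

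The main tool is an elementary count of commuting involutions. It bounds the size of a line independently of the dimension, and so forces the group to be primitive on points before any point stabilizer has been examined.
\end{abstract}

\section{Introduction}

By a {\it linear space} $\spaceS$ we mean a set of $v$ points together with $b$ subsets, called lines, such that each pair of points lies on a unique line. All our linear spaces are finite and {\it non-trivial}: there is more than one line, and no line has fewer than three points. Groups acting on $\spaceS$ are subgroups of its automorphism group.

The reduction theorem of Camina and Praeger \cite{cp} gives almost simple groups a central place in the study of line-transitive actions. Sporadic socles were treated in \cite{camspiez}, alternating socles in \cite{cnp}, and Suzuki groups very recently in \cite{gyz}. Classical groups of large dimension were treated by Camina, Gill and Zalesski \cite{cgz}, who found only the following action.

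\begin{example}\label{ex}
The space $\spaceS$ consists of the points and lines of $PG(n-1,q)$, and $PSL_n(q)\leq G\leq P\Gamma L_n(q)$.
\end{example}

Their result involves the integers $N_1\leq N_2\leq N_3$ of Table \ref{t:N}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$L$ & Conditions & $N_1$ & $N_2$ & $N_3$\\
\hline\hline
$\Omega_n(q)$ & $nq$ odd & 7 & 13 & 21\\
$P\Omega^\pm_n(q)$ & $n$ even, $q$ odd & 18 & 26 & 26\\
$\Omega^\pm_n(q)$ & $n$ even, $q$ even & 16 & 26 & 26\\
\hline
$PSU_n(q)$ & $nq$ odd & 11 & 15 & 15\\
$PSU_n(q)$ & $n$ even, $q$ odd & 16 & 22 & 22\\
$PSU_n(q)$ & $q$ even & 11 & 13 & 13\\
\hline
$PSp_n(q)$ & $q$ odd & 12 & 22 & 22\\
$Sp_n(q)$ & $q$ even & 8 & 14 & 14\\
\hline
$PSL_n(q)$ & $nq$ odd & 7 & 17 & 17\\
$PSL_n(q)$ & $n$ even, $q$ odd & 12 & 22 & 22\\
$PSL_n(q)$ & $q$ even & 8 & 17 & 17\\
\hline
\end{tabular}
\caption{The bounds of \cite{cgz}}\label{t:N}
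\end{table}

\begin{theorema}
Let $G$ be a line-transitive group of automorphisms of a linear space $\spaceS$, whose socle $L$ is a simple classical group of dimension $n$.
\begin{enumerate}
\item[(i)] If $n\geq N_1$ then $L$ is line-transitive.
\item[(ii)] If $n\geq N_2$ then $\spaceS$ and $G$ are as in Example \ref{ex}.
\end{enumerate}
\end{theorema}

In \cite[Theorem A]{cgz} the conclusion of (ii) is obtained when $n\geq N_3$, or when $n\geq N_2$ and $L$ is point-primitive. The statement above therefore contains that theorem, and improves it for orthogonal groups of odd dimension.

\begin{corollary}
An almost simple classical group of dimension at least $25$ acts line-transitively on a linear space only as in Example \ref{ex}. In particular such an action is flag-transitive.
\end{corollary}

The proof in \cite{cgz}, which is the only earlier one known to us, starts from a bound on $v$ taken from \cite{cnp}. It then descends through chains of subgroups, one family of groups at a time, in search of the point stabilizer. We replace that descent with a single counting argument, Proposition \ref{p:main}. The primitive actions that survive are settled by a few lines of linear algebra.

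For part (ii) we quote two general facts about classical groups, both also used in \cite{cgz}: their minimal permutation degrees, and a weak form of Liebeck's bounds for their maximal subgroups. Part (i) needs Gill's theorem on projective planes \cite{gill2} and a theorem of Guralnick, M\"uller and Saxl \cite{gms}, as it does in \cite{cgz}; but these two results no longer enter the proof of (ii). The classification of flag-transitive linear spaces \cite{ftclass,saxl} and Gill's theorem on the characteristic prime \cite{gill3} are not used at all.

Section \ref{s:count} contains the counting, and Section \ref{s:as} the data on classical groups and the plan of the proof. Part (ii) is proved in Sections \ref{s:first} to \ref{s:lin}, and part (i) in Section \ref{s:socle}.

\section{Some counting lemmas}\label{s:count}

In this section $G$ is any line-transitive group of automorphisms of $\spaceS$. By Block's theorem \cite{block}, $G$ is point-transitive. Let $k$ be the number of points on a line and $r$ the number of lines through a point. Then $v-1=r(k-1)$, $bk=vr$, and $k\leq r$ by Fisher's inequality. Hence
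\[
v<rk\leq r^2,\qquad b<r^2 .
\]

The first two lemmas are known: see \cite[Proposition 2.7]{cnp} for the bound by a class size, and \cite{hm,deldoy} for Lemma \ref{l:imp}. We include the short proofs.

\begin{lemma}\label{l:pairs}
Let $\Gamma$ be a non-empty $G$-invariant set of ordered pairs of distinct points, and write $|\Gamma|=vd$. Then $r\mid kd$, and $2r\mid kd$ if $\Gamma$ is symmetric. Consequently $v<k^2d$, and $v<d^2$ if $k\mid v$. These two inequalities also hold when $d$ is the size of a non-identity conjugacy class of $G$.
\end{lemma}
\begin{proof}
Every line contains the same number of members of $\Gamma$, namely $vd/b=kd/r$. This number is even if $\Gamma$ is symmetric. So $v<rk\leq k^2d$. If $k\mid v$ then $k$ is coprime to $r$, so $r\mid d$ and $v<r^2\leq d^2$. For a class $C$, take $\Gamma$ to consist of the pairs $(\alpha,\alpha^z)$ with $z\in C$ and $\alpha^z\neq\alpha$; then $|\Gamma|\leq v|C|$.
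\end{proof}

\begin{lemma}\label{l:imp}
Suppose that $G$ preserves a partition of the points into $a$ parts of size $a'$, where $a,a'>1$. Then $k\nmid v$, and $a,a'<k^2/2$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:pairs}, $2r$ divides $k(a'-1)$. It therefore divides $k(a-1)=rk(k-1)-ak(a'-1)$. Thus $a$ and $a'$ exceed $2r/k$, and $aa'<rk$ gives the upper bounds. If $k\mid v$ then $r$ divides $a-1$ and $a'-1$, contrary to $v<r^2$.
\end{proof}

Part (a) of the next lemma comes from \cite{davies,camsiem} and \cite[Lemma 2.2]{cnp}.

\begin{lemma}\label{l:fix}
Suppose that $1\neq g\in G$ fixes $f=\eps v$ points and $\varphi b$ lines. Then
\begin{enumerate}
\item[(a)] $f<2r$ and $\eps<2/k$;
\item[(b)] $\frac23\varphi\leq\eps^2+\frac1r$.
\end{enumerate}
\end{lemma}
\begin{proof}
A point moved by $g$ lies on at most one fixed line. Such a line has at most $k-2$ fixed points, and every other line through the point has at most one. So $f\leq r+k-3$, and (a) follows from $3\leq k\leq r$.

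Consider a fixed line with $s$ fixed points. Since $s(k-s)\leq k(k-1)/3$, at most a third of the ordered pairs $(\alpha,\beta)$ of distinct points on it have $\alpha$ fixed and $\beta$ moved. In each remaining pair, either both points are fixed or $\alpha$ is moved. Summing over the fixed lines gives
\[
\tfrac23\,\varphi\, bk(k-1)\leq f(f-1)+v(k-1).
\]
Now divide by $bk(k-1)=v(v-1)$.
\end{proof}

An involution $y$ that moves a point $\alpha$ fixes the line through $\alpha$ and $\alpha^y$. In particular, as in \cite{camsiem}, if $y$ fixes no point then its fixed lines partition the points, and $k\mid v$.

\begin{corollary}\label{c:square}
If an involution of $G$ has $w$ conjugates then $v<12w^2$.
\end{corollary}
\begin{proof}
Each line is fixed by $\varphi w$ of the conjugates, and $\varphi>0$, so $\varphi\geq1/w$. By Lemma \ref{l:fix}, $2/(3w)<4/k^2+1/r$. Thus either $r\leq3w$, and $v<r^2\leq9w^2$; or $k^2<12w$, and $v<k^2w<12w^2$ by Lemma \ref{l:pairs}.
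\end{proof}

We come to the main count. It says that lines are short if an involution commutes with a large proportion of its conjugates. For an earlier inequality relating $k$ to the lines fixed by one involution, see \cite[Lemma 16]{gill1}. We write $P(K)$ for the least index of a proper subgroup of $K$.

\begin{proposition}\label{p:main}
Let $x\in G$ be an involution that fixes a point, and let $X$ be its conjugacy class. Let $1\neq K\leq C_G(x)$, let $Y\subseteq X\cap C_G(x)$ be an orbit of $K$ under conjugation, and put $\mu=|X|/|Y|$. If $P(K)\geq\frac{18}{5}\mu(4\mu+1)$ then $k<20\mu$.
\end{proposition}
\begin{proof}
Put $w=|X|$, and let $x$ fix $f=\eps v$ points and $\varphi b$ lines. Each point is then fixed by $\eps w$ members of $X$, and each line by $\varphi w$. Suppose that $k\geq20\mu$, and put $\delta=9/(10\mu)$. Lemma \ref{l:fix}(a) gives $\eps<1/(10\mu)=\delta/9$.

Let $\T$ be the set of triples $(\alpha,y,z)$ in which $y$ and $z$ are commuting members of $X$, and $\alpha$ is a point moved by $y$ and fixed by $z$. There are $fw$ choices for $(\alpha,z)$. For each of them at least $w/\mu$ members of $X$ commute with $z$, and at most $\eps w$ of these fix $\alpha$. Hence
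\[
|\T|\geq\delta fw^2 .
\]
Attach to each triple the line $\ell$ through $\alpha$ and $\alpha^y$. As $z$ fixes both of these points, $\ell$ is fixed by $z$ as well as by $y$.

Once $\alpha$ and $y$ are chosen, $\ell$ is determined and there are at most $\varphi w$ choices for $z$. So $|\T|\leq v\varphi w^2$, whence $\varphi\geq\delta\eps\geq9\eps^2$. Substituting this in Lemma \ref{l:fix}(b), we obtain
\begin{equation}\label{e:phi}
\varphi\leq\frac{9}{5r}.
\end{equation}

For each triple, let $s$ be the number of points of $\ell$ fixed by $z$. We claim that
\[
\sum_{\T}\frac1s\leq b(\varphi w)^2,\qquad
\sum_{\T}(s-1)\leq fw\cdot\varphi w\cdot(f-1).
\]
The first inequality holds because there are at most $b(\varphi w)^2$ choices for $(\ell,y,z)$, and then at most $s$ choices for $\alpha$. For the second, fix $(\alpha,z)$. Each line through $\alpha$ arises from at most $\varphi w$ elements $y$, and the lines through $\alpha$ partition the other $f-1$ fixed points of $z$.

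Let $\bar s$ be the mean of $s$ over $\T$. The second inequality gives $\bar s\leq1+f\varphi/\delta$. Since $\sum 1/s\geq|\T|/\bar s$, the first gives $\delta f\leq b\varphi^2\bar s$. Using \eqref{e:phi}, $b<r^2$ and $f<2r$, we conclude that
\[
f\leq\frac{b\varphi^2}{\delta}\Bigl(1+\frac{f\varphi}{\delta}\Bigr)
<\frac{81}{25\delta}\Bigl(1+\frac{18}{5\delta}\Bigr)
=\frac{18}{5}\mu(1+4\mu)\leq P(K).
\]
Now $K$ permutes the $f$ fixed points of $x$, so it fixes them all. Let $\alpha$ be one of them. As $\eps w<|Y|$, some $y\in Y$ moves $\alpha$. The line through $\alpha$ and $\alpha^y$ is fixed by $y$ and by $K$, and hence by every member of $Y$. So $\varphi\geq1/\mu\geq20/k\geq20/r$, contradicting \eqref{e:phi}.
\end{proof}

\section{The almost simple case}\label{s:as}

\subsection{Notation and quoted results}

From now on $L\unlhd G\leq\operatorname{Aut}L$, where $L$ is as in Table \ref{t:N}, $n\geq N_1$, and $V$ is the natural module. We use Witt's lemma and the standard facts in \cite[Chapter 2 and \S4.1]{kl} freely.

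Let $V=E\oplus U$, where $E$ is non-degenerate and $U=E^\perp$ unless $L$ is linear. Let $SL(U)$, $SU(U)$, $Sp(U)$ or $\Omega(U)$, according to the type of $L$, act trivially on $E$. We call its image in $L$ a {\it standard subgroup} of {\it codimension} $\dim E$. Automorphisms of $L$ permute the standard subgroups of a given codimension.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Type & $\Delta$ & $\pi(n)$ & $\gamma$ & $\psi(m)$\\
\hline\hline
linear & $n^2-1$ & $n-1$ & $2n-1$ & $m(n-m)$\\
unitary & $n^2-1$ & $2n-3$ & $2n-2$ & $m(2n-3m)$\\
symplectic & $n(n+1)/2$ & $n-2$ & $n$ & $m(2n-3m+1)/2$\\
orthogonal, $n$ even & $n(n-1)/2$ & $n-2$ & $2n-5$ & $m(2n-3m-1)/2$\\
orthogonal, $n$ odd & $n(n-1)/2$ & $n-2$ & $n-1$ & $m(2n-3m-1)/2$\\
\hline
\end{tabular}
\caption{Exponents attached to $L$}\label{t:exp}
\end{table}

Table \ref{t:exp} defines four exponents. The order formulae give
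\begin{equation}\label{e:order}
|L|>q^\Delta/(2q+2)>q^{\Delta-3}.
\end{equation}
The stabilizer of a totally singular $m$-space (of any $m$-space if $L$ is linear) has unipotent radical of order $q^{\psi(m)}$, and so has index greater than $q^{\psi(m)}$.

The next result is read off from Cooperstein's table of minimal degrees \cite{coop}; a corrected table is in \cite[Table 4]{gmps}.

\begin{lemma}\label{l:mindeg}
A quasisimple classical group $K$ of dimension $d\geq7$ satisfies $P(K)>q^{\pi(d)}$, with $\pi$ taken from the row for the type of $K$. Also $P(Sp_8(2))=120$.
\end{lemma}

\begin{lemma}[Aschbacher, Liebeck]\label{l:max}
Let $n\geq13$, and let $G$ act faithfully and primitively on a set of size at most $|L|^{1/3}$. Replacing $V$ by its dual if necessary, we may identify the set with an $L$-orbit of one of the following kinds.
\begin{enumerate}
\item[(a)] Subspaces $W$ of dimension $m\leq n/2$. Unless $L$ is linear, $W$ is totally singular, or non-degenerate, or a non-singular $1$-space with $L$ orthogonal and $q$ even.
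\item[(b)] For $L$ linear, pairs $(W,W')$ of subspaces of dimensions $m$ and $n-m$, where $m<n/2$ and either $W<W'$ or $V=W\oplus W'$.
\item[(c)] For $L$ symplectic and $q$ even, the quadratic forms of one type that polarize to the symplectic form.
\end{enumerate}
\end{lemma}

This is a weak form of the results of \cite[\S5]{liebeck}. It can also be checked directly from Aschbacher's theorem \cite{asch}. Cases (a) and (b) make up the class $\mathcal C_1$, and (c) is the class $\mathcal C_8$ for symplectic groups. Every other geometric subgroup meets $L$ in a group of order less than $q^{(\Delta+n)/2+3}$, by the orders in \cite[Chapter 4]{kl}. By \cite[Theorem 4.1]{liebeck}, a non-geometric maximal subgroup has order at most $(n+2)!$ or less than $q^{3n}$ (read $q^{6n}$ for unitary groups). By \eqref{e:order} all these numbers are less than $|L|^{2/3}$.

\subsection{The involutions}

We use essentially the same involutions as \cite{cgz}. Take $V=E\oplus U$ as above, put $j=\dim E$, and let $x$ be the projective image of a map $\hat x$ that is trivial on $U$ and acts on $E$ as follows.
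\begin{itemize}
\item If $q$ is odd then $\hat x=-1$ on $E$, with $j=1$ for $n$ odd and $j=2$ for $n$ even. For orthogonal groups the isometry type of $E$ is chosen so that $x\in L$.
\item If $q$ is even then $\hat x$ is a long root element. Thus $j=2$ and $\hat x$ is a transvection, unless $L$ is orthogonal, when $j=4$ and $E$ has plus type.
\end{itemize}
The class $X=x^L$ is invariant under $\operatorname{Aut}L$. Table \ref{t:inv} gives its size $w$, and an exponent $\omega$ with $w<2q^\omega$. In the table $h=\lfloor n/2\rfloor$; the sign $\eta$ is $1$ for linear groups and $-1$ for unitary groups; $\zeta$ is the type of $V$, or of $U$ if $n$ is odd; and $\xi$ is the type of $E$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Type & Conditions & $w$ & $\omega$ & $j$ & $e$\\
\hline\hline
linear, unitary & $nq$ odd & $\frac{q^{n-1}(q^n-\eta^n)}{q-\eta}$ & $2n-2$ & 1 & 2\\
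 & $n$ even, $q$ odd & $\frac{q^{2n-4}(q^n-1)(q^{n-1}-\eta)}{(q^2-1)(q-\eta)}$ & $4n-8$ & 2 & 8\\
 & $q$ even & $\frac{(q^n-\eta^n)(q^{n-1}-\eta^{n-1})}{q-\eta}$ & $2n-2$ & 2 & 4\\
\hline
symplectic & $q$ odd & $\frac{q^{n-2}(q^n-1)}{q^2-1}$ & $2n-4$ & 2 & 4\\
 & $q$ even & $q^n-1$ & $n$ & 2 & 2\\
\hline
orthogonal & $nq$ odd & $\frac12q^h(q^h+\zeta)$ & $n-1$ & 1 & 1\\
 & $n$ even, $q$ odd & $\frac{q^{n-2}(q^h-\zeta)(q^{h-1}+\zeta\xi)}{2(q-\xi)}$ & $2n-4$ & 2 & 4\\
 & $q$ even & $\frac{(q^{n-2}-1)(q^h-\zeta)(q^{h-2}+\zeta)}{q^2-1}$ & $2n-6$ & 4 & 8\\
\hline
\end{tabular}
\caption{The class $X$}\label{t:inv}
\end{table}

The formulae given for $q$ even count the long root elements for every $q$. Using these elements, or $X$ itself for orthogonal groups of odd dimension, we see that $G$ has a non-identity class of size less than $q^\gamma$.

Let $K$ be the standard subgroup belonging to $E\oplus U$. Let $Y$ consist of the images of those conjugates of $\hat x$ that are trivial on $E$ and preserve $U$. Then $K$ and $Y$ centralize $x$, and $Y$ is a single $K$-orbit. Its size is given by the formula for $w$ with $U$ in place of $V$, except that $|Y|=\frac12q^{h-1}(q^h-\zeta)$ for orthogonal groups of odd dimension. Thus, with $e$ as in Table \ref{t:inv},
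\begin{equation}\label{e:mu}
\mu=|X|/|Y|<1.01\,q^e\qquad\text{for } n\geq N_2 .
\end{equation}

\subsection{Our method}

Until the end of Section \ref{s:lin} we work under the following assumption.

\begin{hypothesis}
The group $G$ is line-transitive on $\spaceS$, and $n\geq N_2$.
\end{hypothesis}

There are four steps.
\begin{itemize}
\item {\bf Step 1 (Primitivity)}: $G$ is point-primitive, and Lemma \ref{l:max} applies.
\item {\bf Step 2 (Bound)}: $x$ fixes a point, so that $k$ is small.
\item {\bf Step 3 (Dimension)}: $m\leq3$ in cases (a) and (b) of Lemma \ref{l:max}.
\item {\bf Step 4 (Pairs)}: a large standard subgroup that fixes two points fixes their line pointwise. This leaves only projective space.
\end{itemize}

The arithmetic that we need is collected in four inequalities:
\begin{align}
16\,q^{2e}&\leq q^{\pi(n-j)},\tag{A}\\
205\,q^{2e}&\leq q^{\pi(n)},\tag{B}\\
410\,q^{2e+\gamma}&\leq q^{\psi(m)}\quad\text{for } 4\leq m\leq n/2,\tag{C}\\
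21\,q^{e}&\leq q^{\pi(n-6)}\quad\text{unless } L=Sp_{14}(2).\tag{D}
\end{align}
Table \ref{t:slack} lists, for each of them, the least amount by which the exponent of $q$ on the right exceeds that on the left when $n\geq N_2$. As $\psi$ is concave, only $m=4$ and $m=h$ need be tried in (C). The amounts $3,5,6,3$ suffice for odd $q$, and $4,8,9,5$ for even $q$. The only entry that falls short is the one for (D) and $Sp_n(q)$; it occurs only at $n=14$, and it suffices if $q\geq4$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$L$ & Conditions & (A) & (B) & (C) & (D)\\
\hline\hline
$\Omega_n(q)$ & $nq$ odd & 8 & 9 & 7 & 4\\
$P\Omega^\pm_n(q)$ & $n$ even, $q$ odd & 14 & 16 & 23 & 14\\
$\Omega^\pm_n(q)$ & $n$ even, $q$ even & 4 & 8 & 15 & 10\\
\hline
$PSU_n(q)$ & $nq$ odd & 21 & 23 & 31 & 13\\
$PSU_n(q)$ & $n$ even, $q$ odd & 21 & 25 & 63 & 21\\
$PSU_n(q)$ & $q$ even & 11 & 15 & 15 & 7\\
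\hline
$PSp_n(q)$ & $q$ odd & 10 & 12 & 36 & 10\\
$Sp_n(q)$ & $q$ even & 6 & 8 & 10 & 4\\
\hline
$PSL_n(q)$ & $nq$ odd & 11 & 12 & 15 & 8\\
$PSL_n(q)$ & $n$ even, $q$ odd & 3 & 5 & 13 & 7\\
$PSL_n(q)$ & $q$ even & 6 & 8 & 11 & 6\\
\hline
\end{tabular}
\caption{Least differences of exponents, $n\geq N_2$}\label{t:slack}
\end{table}

\section{The first steps}\label{s:first}

\subsection{Step 1 (Primitivity)}

If $x$ fixes no point then $k\mid v$. In that case $G$ is primitive by Lemma \ref{l:imp}, and $v<q^{2\gamma}$ by Lemma \ref{l:pairs}.

Suppose that $x$ fixes a point. By \eqref{e:mu} and $q^e\geq3$ we have $\frac{18}5\mu(4\mu+1)<16q^{2e}$, and this is less than $P(K)$ by (A) and Lemma \ref{l:mindeg}. So Proposition \ref{p:main} gives
\begin{equation}\label{e:k}
k<20.2\,q^e,\qquad k^2<410\,q^{2e}.
\end{equation}
By (B), $k^2/2<q^{\pi(n)}<P(L)$. If $G$ preserved a non-trivial partition of the points, then Lemma \ref{l:imp} would force $L$ to fix every part, and then every point. So $G$ is again primitive. Moreover $v<k^2q^\gamma<2q^{\pi(n)+\gamma}\leq q^{2\gamma}$.

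Table \ref{t:exp} shows that $6\gamma\leq\Delta-3$ for $n\geq N_2$. Hence $v^3<|L|$ in both cases, and the points of $\spaceS$ are as described in Lemma \ref{l:max}.

\subsection{Step 2 (Bound)}

We show that some member of $X$ fixes a point, so that \eqref{e:k} holds. In case (c) this is true because $O^\pm_n(q)$ contains transvections. If $L$ is linear and $q$ is odd, take a member of $X$ that is diagonal in a basis adapted to the given subspaces. If $L$ is linear and $q$ is even, take a transvection whose axis contains $W$ and, in case (b), whose centre lies in $W'$.

Now consider case (a) with $L$ not linear. It suffices that $W^\perp$ contain a subspace isometric to $E$. This is so unless $W$ is totally singular, so assume that it is. For even $q$, the stabilizer of $W$ contains a Sylow $2$-subgroup of $L$. For odd $q$, the space $W^\perp$ contains a copy of $E$ if $n-2m\geq3$, or if $L$ is unitary and $n$ is odd. In the other unitary and symplectic cases $E$ is a hyperbolic plane, and we can arrange that $W=(W\cap E)\oplus(W\cap U)$.

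We are left with $L$ orthogonal, $q$ odd and $n-2m\leq2$. Suppose that $x$ fixes no point. Then $k\mid v$, so $v<d^2$ for every $d$ as in Lemma \ref{l:pairs}.

If $n$ is odd then $m\geq6$, and $d=q(q^m-1)/(q-1)<q^{m+1}$ points meet $W$ in a hyperplane of $W$. But $v>q^{m(m+1)/2}>d^2$.

If $n$ is even then $n\geq26$. Let $d>0$ be the number of points $W_1$ for which $Z=W\cap W_1$ has dimension $m-2$. There are fewer than $q^n$ choices for $Z$. As $\dim Z^\perp/Z\leq6$, there are then fewer than $q^{12}$ choices for $W_1/Z$. But $v>q^{n(n-2)/8}\geq q^{3n}>d^2$. These contradictions complete the step.

\subsection{Step 3 (Dimension)}

Suppose that $m\geq4$ in case (a) or (b). Then $v>q^{\psi(m)}$. We have already noted this when $L$ is linear or $W$ is totally singular. If $W$ is non-degenerate, the order formulae give the stronger bound $v>\frac14q^{m(n-m)}$, with $q^2$ in place of $q$ for unitary groups. On the other hand $v<k^2q^\gamma<410q^{2e+\gamma}$, contrary to (C). So $m\leq3$.

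We record the observation on which Step 4 rests.

\begin{lemma}\label{l:rigid}
Let $J$ be the standard subgroup belonging to any decomposition $V=E\oplus U$ with $\dim E=i\leq6$.
\begin{enumerate}
\item[(a)] A $J$-invariant subspace of dimension at most $3$ lies in $E$, and one of codimension at most $3$ contains $U$.
\item[(b)] If $J$ fixes two points of $\spaceS$, then it fixes the line through them pointwise, and any two points of $\spaceS$ are fixed by a common standard subgroup of codimension $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $J$ is irreducible on $U$, and $\dim U\geq7$. So an invariant subspace $W$ of dimension at most $3$ has $[W,J]\leq W\cap U=0$, and lies in $C_V(J)=E$. The other half of (a) is dual.

By \eqref{e:k}, (D) and Lemma \ref{l:mindeg} we have $k<P(J)$; for $L=Sp_{14}(2)$ this reads $k<81<120\leq P(J)$. Hence $J$ acts trivially on every line that it fixes. The rest of (b) follows from line-transitivity.
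\end{proof}

\section{$L\neq PSL_n(q)$}

\subsection{Step 4 (Pairs): subspaces}

Suppose that the points are $m$-spaces. By Lemma \ref{l:rigid}, if some two points lie in a non-degenerate subspace of dimension $i\leq6$, then any two points do. Since $m\leq3$, every subspace isometric to a point $W$ is itself a point.

If $W$ is totally singular then a hyperbolic $2m$-space contains two points. But two distinct perpendicular points span a totally singular space of dimension greater than $m$, and this lies in no non-degenerate $2m$-space.

Otherwise, two points lie in a non-degenerate space of dimension $i<3m$ with $i\leq5$. For $m\geq2$, take the orthogonal sum of $W$ and a hyperbolic plane. For $m=1$, take the span of two non-perpendicular points if $L$ is orthogonal and $q$ is even, and of two perpendicular points in the other cases. Now let $Z\leq W^\perp$ be a totally singular $m$-space, and let $\theta:W\to Z$ be a linear bijection. Then $\{u+\theta(u):u\in W\}$ is a point, and together with $W$ it spans $W\oplus Z$. Since $Z$ is perpendicular to $W\oplus Z$, a non-degenerate space containing $W\oplus Z$ has dimension at least $3m$. This is again a contradiction.

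\subsection{Step 4 (Pairs): quadratic forms}

Suppose that case (c) holds, and fix a point $Q$. The quadratic forms polarizing to the symplectic form $(\ ,\ )$ are the distinct forms $Q_u=Q+(u,\cdot\,)^2$ for $u\in V$. Passing from $Q$ to $Q_u$ adds $Q(u)$ to the Arf invariant. So $Q_u$ is a point precisely when $Q(u)$ has trace $0$ over $\mathbb F_2$. Call the pair $\{Q,Q_u\}$ {\it singular} if $Q(u)=0$. This property is preserved by $G$.

Take $u\neq0$ with $Q(u)=0$, and let $\ell$ be the line through $Q$ and $Q_u$. Let $E$ be any non-degenerate $2$-space containing $u$, and let $J=\Omega(E^\perp,Q)$ act trivially on $E$. The forms fixed by $J$ are the $Q_{u'}$ with $u'\in E$. Since $P(J)>q^{n-4}>k$, the group $J$ fixes $\ell$ pointwise. Varying $E$, we find that
\[
\ell\subseteq\{Q_{\lambda u}:\lambda\in\mathbb F_q\}.
\]
So $q\geq k\geq3$, and every pair of points of $\ell$ is singular. By line-transitivity every pair of points of $\spaceS$ is singular. This is false, because for $q>2$ the form $Q$ takes a non-zero value of trace $0$.

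\section{$L=PSL_n(q)$}\label{s:lin}

\subsection{Step 4 (Pairs): pairs of subspaces}

Suppose that the points are pairs $(W,W')$ with $W<W'$. A standard subgroup of codimension $2m$ fixes the points $(W,W\oplus U)$ with $W<E$. By Lemma \ref{l:rigid}(a) it fixes no others. So it never fixes two points with the same $W'$, contrary to Lemma \ref{l:rigid}(b).

Suppose instead that $V=W\oplus W'$. A standard subgroup of codimension $m+1$ fixes more than one point. If it fixes $(W_1,W_1')$ and $(W_2,W_2')$, where $W_1\neq W_2$ and $W_1'\neq W_2'$, then $E=W_1+W_2$ and $U=W_1'\cap W_2'$, so these two spaces meet trivially. But we may take $W_1'$ and $W_2'$ to be distinct complements of $W_1$, and $W_2$ to be the graph of a non-zero linear map $W_1\to W_1'\cap W_2'$. This also contradicts Lemma \ref{l:rigid}(b).

\subsection{Step 4 (Pairs): subspaces}

The points must therefore be the $m$-spaces of $V$. Two of them lie in an $(m+1)$-space, so by Lemma \ref{l:rigid} any two do. Hence $m=1$.

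Applying Lemma \ref{l:rigid} with $E=\alpha+\beta$, we see that the line $\ell$ of $\spaceS$ through points $\alpha$ and $\beta$ is contained in the projective line $\alpha+\beta$. The stabilizer in $L$ of $\alpha$ and $\beta$ is transitive on the other points of that projective line, and $k\geq3$. So $\ell$ is the whole projective line. Thus $\spaceS=PG(n-1,q)$, whose automorphism group is $P\Gamma L_n(q)$. This proves Theorem A(ii).

\section{The action of the socle}\label{s:socle}

We now prove Theorem A(i), so we assume only that $G$ is line-transitive and $n\geq N_1$. The reduction to an exceptional action is due to Gill \cite[Lemma 26]{gill1}, with the Sylow argument of \cite[Lemma 6.1]{cnp}, and is the one used in \cite{cgz}. We give it in full and finish with Corollary \ref{c:square}. Two results are quoted.

\begin{lemma}\label{l:plane}{\rm\cite[Theorem A]{gill2}}
An almost simple group acting transitively on a finite projective plane of order $u$ has socle $PSL_3(u)$.
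\end{lemma}

\begin{lemma}\label{l:gms}{\rm\cite[Theorem 1.5(g)]{gms}}
Let $A$ be a primitive almost simple group with point stabilizer $M$, whose socle $L$ has Lie rank at least $2$ and is not of type $Sp_4$. Suppose that $A/L$ is cyclic, and that the diagonal is the only common orbit of $A$ and $L$ on ordered pairs. Then $M\cap L$ is the centralizer in $L$ of a field automorphism of prime order at least $5$.
\end{lemma}

Suppose that $L$ is not line-transitive, and take $G$ minimal among the line-transitive groups containing $L$. As $G/L$ is soluble, $G$ has a normal subgroup $B\geq L$ of prime index. Since $B$ is not line-transitive, it contains every line stabilizer. So an element outside $B$ fixes no line, and therefore fixes at most one point.

By Lemma \ref{l:plane} we have $r>k$, so some prime $t$ divides $r/\gcd(r,k)$. By Lemma \ref{l:pairs}, $t$ divides the length of every orbit of $G_\alpha$ other than $\{\alpha\}$. Thus a Sylow $t$-subgroup $S$ of $G_\alpha$ is a Sylow subgroup of $G$ and fixes only $\alpha$, whence $N_G(S)\leq G_\alpha$. If $G_\alpha\leq B$, the Frattini argument would give $G=BN_G(S)=B$. We may therefore choose $g\in G_\alpha\setminus B$.

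Put $A=L\langle g\rangle$, and let $M$ be a maximal subgroup of $A$ containing $A_\alpha$. Then $L\not\leq M$, as $g\in M$. In any action of $A$ in which $L$ is transitive, the elements of $Lg$ fix one point on average. Hence each of them fixes exactly one point of $\alpha^L$. Each then fixes at least one coset of $M$ in $A$, and so exactly one. It follows that no non-diagonal $L$-orbit on pairs of cosets is $A$-invariant, and Lemma \ref{l:gms} applies.

Thus $q\geq32$ and $|M\cap L|<q^{\Delta/5}$. By \eqref{e:order} and Corollary \ref{c:square},
\[
q^{4\Delta/5-2}<|L:M\cap L|\leq v<12w^2<48q^{2\omega}<q^{2\omega+2}.
\]
But Tables \ref{t:exp} and \ref{t:inv} give $4\Delta/5-2\omega>4$ whenever $n\geq N_1$; the least value is $24/5$, for $\Omega_7(q)$. This contradiction completes the proof of Theorem A.

\section{Concluding remarks}

Nothing in Section \ref{s:count} depends on the structure of $G$. In particular Corollary \ref{c:square} holds for every line-transitive group of even order. It is quadratic in the size of a class of involutions, whereas the starting bound of \cite{cgz} is a product of three class sizes.

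The proof of Theorem A(ii) uses the classification of finite simple groups through Lemma \ref{l:max}. We have not considered the orthogonal groups of dimensions $22$ and $24$, which lie outside Theorem A and for which a result is announced in the last section of \cite{cgz}.

\end{document}
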